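\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\norm}[1]{\left\|#1\right\|}
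\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title{Hartogs' theorem for locally homogeneous Hermitian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a locally homogeneous Hermitian metric, defined outside a compact subset of a Stein manifold, extends across that set. No completeness is assumed. K\"ahler metrics, and more generally balanced metrics, always extend. In general there are exactly three obstructions: a finite set, a totally real submanifold, and a strongly pseudoconvex open set with spherical boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected Stein manifold of dimension $d\geq 2$ and let $K\subset X$ be a compact set with connected complement. By Hartogs' theorem, holomorphic functions on $X\setminus K$ extend to $X$. Gaussier and Zimmer~\cite[Theorem 1.1]{GZ} proved that the same is true of Hermitian locally symmetric metrics which are \emph{complete at infinity}, meaning that they agree outside some compact set with a complete metric on $X$. Here we drop completeness, weaken local symmetry to local homogeneity, and find all the metrics for which extension then fails.

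A Hermitian metric is \emph{locally homogeneous} if any point can be sent to any other by a local holomorphic isometry. The exceptions to extension come from three domains. Write $z=(z',z_d)\in\Cb^d$ and define
$$
u_1(z)=\norm{z}^2,\qquad u_2(z)=\norm{\Ima z}^2,\qquad u_3(z)=\norm{z'}^2-\Ima z_d,\qquad M_j=\{u_j>0\}.
$$
So $M_1=\Cb^d\setminus\{0\}$, $M_2=\Cb^d\setminus\Rb^d$, and $M_3$ is the exterior of the unbounded realization of the ball. Let $\Sim_j$ be the group of affine automorphisms $A$ of $\Cb^d$ with $u_j\circ A=\lambda(A)^2u_j$ for some $\lambda(A)>0$. Explicitly,
$$
\Sim_1=\Rb_{>0}\times{\rm U}(d),\quad \Sim_2=N_2\rtimes(\Rb_{>0}\times{\rm O}(d)),\quad \Sim_3=N_3\rtimes(\Rb_{>0}\times{\rm U}(d-1)),
$$
where $N_2=\Rb^d$ and $N_3$ is the Heisenberg group. Put $N_1=\{1\}$. A \emph{model metric} on $M_j$ is a Hermitian metric invariant under a subgroup of $\Sim_j$ which contains $N_j$ and is transitive on $M_j$. One example is the $\Sim_j$-invariant metric
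$$
\omega_j=\frac{i\partial\bar\partial u_j}{u_j}+\frac{i\partial u_j\wedge\bar\partial u_j}{u_j^2}.
$$

\begin{theorem}\label{thm:main}
Let $X$ be a connected Stein manifold of dimension $d\geq2$ with universal cover $\pi:\wt X\to X$. Let $K\subset X$ be compact with $X\setminus K$ connected, and let $g_0$ be a locally homogeneous Hermitian metric on $X\setminus K$. Then exactly one of the following holds.
\begin{enumerate}
\item $g_0$ extends to a locally homogeneous Hermitian metric on $X$.
\item For some $j\in\{1,2,3\}$ there are a model metric $h$ on $M_j$, a homomorphism $\theta:\pi_1(X)\to\Sim_j$ whose image preserves $h$, and a $\theta$-equivariant local biholomorphism $F:\wt X\to\Cb^d$ such that
$$
S:=\pi\left(F^{-1}(\Cb^d\setminus M_j)\right)
$$
is a non-empty subset of $K$, and $\pi^*g_0=F^*h$ on $\pi^{-1}(X\setminus K)$.
\end{enumerate}
\end{theorem}

In case (2) the metric $F^*h$ descends to an extension of $g_0$ to $X\setminus S$, which blows up along $\partial S$. According as $j=1,2$ or $3$, the set $S$ is finite, a compact totally real submanifold of dimension $d$, or the closure of a strongly pseudoconvex open set with spherical boundary.

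A Hermitian metric is \emph{balanced} if its fundamental form $\omega$ satisfies ${\rm d}(\omega^{d-1})=0$. We will see that no model metric is balanced, which gives the following.

\begin{corollary}\label{cor:kahler}
If the metric $g_0$ in Theorem~\ref{thm:main} is K\"ahler, or more generally balanced, then it extends to a locally homogeneous Hermitian metric on $X$.
\end{corollary}

The extension is locally isometric to $g_0$, so it is K\"ahler, balanced or locally symmetric whenever $g_0$ is. Hermitian locally symmetric metrics are K\"ahler and locally homogeneous. Thus Corollary~\ref{cor:kahler} contains~\cite[Theorem 1.1]{GZ}, and shows that completeness is not needed there for the extension to exist.

For metrics that are complete at infinity, the exceptional manifolds can be listed.

\begin{corollary}\label{cor:complete}
If the metric $g_0$ in Theorem~\ref{thm:main} is complete at infinity, then it extends to a complete locally homogeneous Hermitian metric on $X$ unless, up to biholomorphism, either
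\begin{enumerate}
\item $X=\Cb^d$, $0\in K$, and $g_0$ is the restriction of a model metric on $M_1$, or
\item $X=\Gamma\backslash\Cb^d$, where $\Gamma$ is a discrete group of isometries of $\Rb^d$ acting freely and cocompactly, $\Gamma\backslash\Rb^d\subset K$, and $g_0$ is induced by a $\Gamma$-invariant model metric on $M_2$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:cover}
If a connected Stein manifold of dimension at least two has a complete K\"ahler metric which is locally homogeneous outside a compact set, then its universal cover is biholomorphic to $D\times\Cb^k$, where $D$ is a bounded homogeneous domain (possibly a point) and $k\geq0$.
\end{corollary}

All three obstructions occur. For $j=1,2$ take $X$ as in Corollary~\ref{cor:complete}, with the metric $\norm{dz}^2/u_j$. The manifold $\Gamma\backslash\Cb^d$ is Stein because $u_2$ is a strictly plurisubharmonic exhaustion. These two metrics are those of the Riemannian symmetric spaces $\Rb\times\Sb^{2d-1}$ and $\mathbb{H}_{\Rb}^{d+1}\times\Sb^{d-1}$, so in~\cite{GZ} it is essential that the geodesic symmetries be holomorphic. For $j=3$, let $X$ be the quotient of $\{z: z_d\notin -i[0,\infty)\}$ by the dilation $(z',z_d)\mapsto(2z',4z_d)$. The map
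$$
z\mapsto\left(z'/\sqrt{z_d},\ \exp(2\pi i\log z_d/\log4)\right)
$$
identifies $X$ with the product of $\Cb^{d-1}$ and an annulus, so $X$ is Stein. The image $K$ of $\{u_3\leq0\}\setminus\{0\}$ is compact with connected complement, and $\omega_3$ descends to $X\setminus K$. The interior of $K$ is one of the domains of Burns and Shnider~\cite{BS}.

Ge and Zhou~\cite{GeZ} recently carried the theorem of Gaussier and Zimmer over to locally symmetric complex Finsler metrics that are complete at infinity; Remark~\ref{rem:finsler} removes completeness there as well. Related extension theorems were proved by Ivashkovich~\cite{Iv} for locally biholomorphic maps into compact homogeneous K\"ahler manifolds, and by McKay~\cite{McK} for holomorphic parabolic and reductive geometries.

\subsection{Lie algebras of vector fields}

Theorem~\ref{thm:main} rests on a result in which no metric appears. By a \emph{local system of vector fields} we mean a locally constant sheaf of finite dimensional \emph{real} Lie algebras of holomorphic vector fields. Its \emph{degeneracy locus} is the set of points where its values fail to span the real tangent space. It is \emph{transitive} if this set is empty.

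\begin{theorem}\label{thm:fields}
Let $X$ and $K$ be as in Theorem~\ref{thm:main}. Every transitive local system of vector fields on $X\setminus K$ extends to a local system of vector fields on $X$. The degeneracy locus of the extension is
\begin{enumerate}
\item a finite (possibly empty) set, or
\item a compact totally real submanifold of dimension $d$, or
\item the spherical boundary of a relatively compact strongly pseudoconvex open set.
\end{enumerate}
\end{theorem}

The closest earlier result is the classification of strictly pseudoconcave homogeneous manifolds by Huckleberry and Snow~\cite{HS}, where analogous types appear. They study manifolds on which a Lie group acts transitively. In Theorem~\ref{thm:fields} the vector fields may be multivalued and incomplete, so there need not be any group action.

\subsection{Ideas in the proofs}

The use of Kerner's theorem to extend multivalued objects is taken from~\cite{GZ} and from Nemirovski and Shafikov~\cite{NS}. In~\cite{GZ} it is applied to the developing map, which requires a Stein model space. We apply it to the Killing fields, and obtain the model space only afterwards.

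The extended fields degenerate on a compact set, and we study the orbit of a point where a strictly plurisubharmonic function is maximal on this set. The main step, Lemma~\ref{lem:segre}, uses Segre varieties to show that this orbit is totally real or a hypersurface, unless it is a point. Classical results on primitive Lie algebras and on CR geometry then identify the Lie algebra. At an isolated degenerate point we instead use Hartogs' theorem to produce an isometry which is a holomorphic contraction.

\section{Preliminaries}

The following conventions are used throughout.
\begin{itemize}
\item $X$, $K$, $d$ and $\pi$ are as in Theorem~\ref{thm:main}, and $U:=X\setminus K$.
\item A holomorphic vector field is identified with the corresponding real vector field, $J$ is the complex structure, and $\exp(\xi)$ is the time one map of the local flow of $\xi$.
\item On a simply connected manifold, a local system $\gf$ of vector fields is identified with its Lie algebra of sections. We write $\gf_x$ for the subalgebra of fields vanishing at $x$.
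\item $\Bb(0,r)$ is the Euclidean ball of radius $r$ in $\Cb^d$.
\end{itemize}

\subsection{Kerner's theorem}

The map $\pi_1(U)\to\pi_1(X)$ is onto~\cite[Proposition 2.2]{GZ}, so $\pi^{-1}(U)$ is connected. Also $\wt X$ is Stein~\cite{St}. We need the following case of Kerner's theorem.

\begin{theorem}[\cite{Ke}, see also \cite{NS}]\label{thm:kerner}
Let $W$ be a domain in a Stein manifold $X$ such that every holomorphic function on $W$ extends to $X$. Let $\alpha:\wt W\to\wt X$ be a lift of the inclusion to universal covers. Then every holomorphic function on $\wt W$ equals $f\circ\alpha$ for a unique holomorphic function $f$ on $\wt X$.
\end{theorem}

The same holds for holomorphic maps into a Stein manifold and for holomorphic vector fields. To see this, embed the target (respectively $X$) in some $\Cb^N$, extend each component, and apply the identity theorem to the equations of the submanifold (respectively of its tangent bundle).

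\subsection{Continuation along transitive Lie algebras}

\begin{lemma}\label{lem:continuation}
Let $\gf$ be a transitive local system of vector fields on a simply connected complex manifold $W$.
\begin{enumerate}
\item Every germ of a $\gf$-invariant Hermitian metric extends to a $\gf$-invariant Hermitian metric on $W$. This metric is real analytic and locally homogeneous.
\item Let $\gf'$ be a transitive Lie algebra of complete holomorphic vector fields on a complex manifold $Y$. Every germ of a biholomorphism from $W$ to $Y$ carrying $\gf$ onto $\gf'$ extends to a local biholomorphism $F:W\to Y$ with $F^*\gf'=\gf$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in W$ and $\xi$ small in a complement of $\gf_x$, the map $\xi\mapsto\exp(\xi)x$ is a real analytic chart, whose size is locally uniform in $x$. An invariant metric given near $x$ extends to the whole chart by pushing its value at $x$ forward by $\exp(\xi)$. A germ $F$ at $x$ as in (2) extends by $F(\exp(\xi)x)=\exp(F_*\xi)F(x)$. These extensions are real analytic, so they remain invariant, respectively holomorphic and intertwining. Hence the germs continue along every path, and the monodromy theorem applies. Finally $F$ is a local biholomorphism because $\gf'$ is transitive.
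\end{proof}

\subsection{Locally homogeneous metrics}\label{sec:lochom}

A locally homogeneous Hermitian metric is real analytic, and its germs of holomorphic Killing fields form a transitive local system of vector fields. This goes back to Singer~\cite{Si} and Nomizu~\cite{No}; for the Hermitian case see~\cite[Section 3]{AP}.

A Killing field is determined by its $1$-jet at a point, and its derivative at a zero is skew-symmetric. This gives the following.

\begin{observation}\label{obs:real}
If a Killing field has a zero at which its derivative has only real eigenvalues, then it vanishes identically.
\end{observation}

We also use the standard continuation of isometries of real analytic Riemannian manifolds~\cite[Chapter I, \S11]{He}: a germ of an isometry sending $x$ to $y$ continues along every path from $x$ of length less than $R$, provided the closed ball of radius $R$ about $y$ is compact.

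\section{Proof of Theorem~\ref{thm:fields}}

Let $\gf$ be a transitive local system of vector fields on $U$. By Hartogs' theorem and Theorem~\ref{thm:kerner}, its sections over $\wt U$ extend to a Lie algebra of vector fields on $\wt X$. Since $\pi_1(U)\to\pi_1(X)$ is onto, this Lie algebra is invariant under deck transformations. It therefore defines a local system on $X$ extending $\gf$. We denote all of these by $\gf$.

Let $Z\subset K$ be the degeneracy locus. It is a compact, nowhere dense, real analytic set, invariant under the local flows of $\gf$. Let $Z_0\subset Z$ be the degeneracy locus of $\gf+J\gf$. It is a compact complex analytic subset of $X$, hence finite. It is also invariant, so $\gf$ vanishes on $Z_0$.

If $Z$ is finite there is nothing more to prove. Otherwise we prove the following more precise statement.

\begin{proposition}\label{prop:models}
If $Z$ is infinite, then there are a complex manifold $Y$, a connected Lie group $G$ of automorphisms of $Y$, and a local biholomorphism $F:\wt X\to Y$ with $\gf=F^*\Lie(G)$. Writing $Z_Y$ for the degeneracy locus of $\Lie(G)$, one of the following holds.
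\begin{enumerate}
\item[(a)] $Y=\Cb^d$, $G=\Rb^d\rtimes L$ with $L\subset{\rm GL}(d,\Rb)$ transitive on $\Rb^d\setminus\{0\}$, and $Z_Y=\Rb^d$.
\item[(b)] $G$ is semisimple, $Y=G_{\Cb}/P_{\Cb}$ for a parabolic subgroup $P\subset G$, and $Z_Y$ is the compact totally real orbit $G/P$.
\item[(c)] $Y=\Cb^d$, $N_3\subset G\subset\Sim_3$, and $Z_Y=\partial M_3$.
\item[(d)] $Y=\Pb^d$, $G={\rm PU}(d,1)$, and $Z_Y$ is the boundary of the ball.
\end{enumerate}
\end{proposition}

Suppose for the rest of the section that $Z$ is infinite. Choose a holomorphic function $f$ on $X$ which vanishes on $Z_0$ but not on all of $Z$. Adding a large multiple of $|f|^2$ to a strictly plurisubharmonic function, and then a constant, we obtain a smooth strictly plurisubharmonic function $\rho$ and a point $p\in Z\setminus Z_0$ with
\begin{equation}\label{eq:support}
\rho(p)=0\quad\text{and}\quad\rho\leq0\ \text{ on } Z.
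\end{equation}
Let $E\subset Z$ be the local $\gf$-orbit of $p$. It is a real analytic submanifold of some real codimension $m\geq1$. Since $p\notin Z_0$ it is generic, that is, $T_pE+JT_pE=T_pX$. In particular $m\leq d$. The next three lemmas concern a small neighborhood of $p$.

\begin{lemma}\label{lem:segre}
Either $E$ is totally real of dimension $d$, or $E$ is a strongly pseudoconvex hypersurface.
\end{lemma}

\begin{proof}
Suppose $k:=d-m\geq1$. By~\cite[Theorem 4.2.6]{BER} there are holomorphic coordinates $(z,w)\in\Cb^k\times\Cb^m$ centered at $p$ in which
$$
E=\{\Ima w=\phi(z,\bar z,\Rea w)\},\qquad \phi(z,0,s)\equiv\phi(0,\bar z,s)\equiv0,
$$
with $\phi$ real analytic. Let $\psi(z):=\phi(z,\bar z,0)$. Then $\psi(z)=Q(z)+O(\norm z^3)$, where $Q$ is an $\Rb^m$-valued Hermitian form.

By~\eqref{eq:support}, ${\rm d}\rho_p$ vanishes on $T_pE$, so ${\rm d}\rho_p=-\ell(\Ima w)$ for a linear form $\ell$ on $\Rb^m$. Expand the inequality $\rho(z,i\psi(z))\leq0$ to second order and average over $z\mapsto e^{it}z$. Since $\rho$ is strictly plurisubharmonic, we get
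\begin{equation}\label{eq:levi}
\ell(Q(z))\geq c\norm z^2
\end{equation}
for some $c>0$. If $m=1$, this says that $E$ is strongly pseudoconvex. We assume $m\geq2$ and derive a contradiction.

Let $x(z):=(0,-i\psi(z))$. By~\eqref{eq:levi} there is $\delta>0$ such that, for $0<\norm z\leq\delta$, we have $\ell(\psi(z))>0$ and
$$
\rho(x(z))=\ell(\psi(z))+O(\norm z^4)>0 .
$$
So $x(z)\notin Z$ for these $z$. We claim that, if $\delta$ is small, $\psi$ is open at each such $z$. Consider the complexified defining function
$$
r\big((z,w),(\zeta,\tau)\big):=\frac{w-\bar\tau}{2i}-\phi\Big(z,\bar\zeta,\frac{w+\bar\tau}{2}\Big).
$$
The flows of $\gf$ are holomorphic and preserve $E=\{x: r(x,x)=0\}$. So for small times they preserve the relation $r(x,q)=0$, which says that $x$ lies on the Segre variety of $q$. By the normalization of $\phi$,
\begin{equation}\label{eq:segre}
r\big((0,w),(\zeta,\tau)\big)=0\iff w=\bar\tau.
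\end{equation}
In particular $r(x(z),q)=0$ for the point $q:=(z,i\psi(z))\in E$. Now let $y\in\Rb^m$ be close to $\psi(z)$. As $x(z)\notin Z$, there is a small $\xi\in\gf$ with $\exp(\xi)x(z)=(0,-iy)$. By~\eqref{eq:segre}, $\exp(\xi)q=(\zeta,iy)$ for some $\zeta$ close to $z$. This point lies in $E$, so $y=\psi(\zeta)$. This proves the claim.

For small $\varepsilon>0$, the set $\{\norm z\leq\delta:\ell(\psi(z))=\varepsilon\}$ is a non-empty compact subset of $\{0<\norm z<\delta\}$. Choose a linear form $\ell'$ on $\Rb^m$ independent of $\ell$. At a point of this set where $\ell'\circ\psi$ is maximal, $\psi$ is not open. This contradicts the claim.
\end{proof}

\begin{lemma}\label{lem:hypersurface}
If $E$ is a hypersurface, then near $p$ the pair $(X,\gf)$ is isomorphic to a pair $(Y,\Lie(G))$ of type {\rm(c)} or {\rm(d)}.
\end{lemma}

\begin{proof}
Let $T^cE$ be the complex tangent bundle. We first show that no $\gf$-invariant contact form on $E$ has kernel $T^cE$. The Reeb field of such a form would be invariant and real analytic. Its integral curves $t\mapsto c_q(t)$, where $c_q(0)=q\in E$, extend holomorphically to small $t\in\Cb$. The map $(q,s)\mapsto c_q(is)$ would then be a local diffeomorphism $E\times\Rb\to X$ commuting with the flows of $\gf$. So a neighborhood of $p$ would be foliated by invariant hypersurfaces, which is impossible as $Z$ is nowhere dense.

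This has two consequences. First, some $\xi\in\gf_p$ acts non-trivially on the line $T_pE/T_p^cE$, since otherwise a covector at $p$ would spread to an invariant contact form. Second, $E$ is spherical. Indeed, the norm of the Chern--Moser tensor (the Cartan tensor if $d=2$) scales by a non-zero power of $v$ when the contact form is multiplied by a function $v>0$; see~\cite{CM,We}. If the tensor were non-zero, it would be nowhere zero by homogeneity, and normalizing its norm would give an invariant contact form.

So we may assume $E=\partial M_3$, $p=0$ and $\gf\subset\mathfrak{su}(d,1)$. The dilations $(tz',t^2z_d)$ define a grading $\mathfrak{su}(d,1)=\mathfrak s_{-2}\oplus\dots\oplus\mathfrak s_2$. Here $\Lie(N_3)=\mathfrak s_{-2}\oplus\mathfrak s_{-1}$, and the stabilizer of $0$ is $\mathfrak s_0\oplus\mathfrak s_1\oplus\mathfrak s_2$. The field $\xi$ is loxodromic. After moving its second fixed point on the sphere to $\infty$ and rescaling, $\xi$ is the sum of the dilation field and an element of $\mathfrak u(d-1)$. Then the eigenvalues of $\ad\xi$ on $\mathfrak s_n$ have real part $n$, so $\gf=\bigoplus_n(\gf\cap\mathfrak s_n)$. As $\gf$ is transitive on $E$, it contains $\Lie(N_3)$.

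Let $G\subset{\rm PU}(d,1)$ be the connected subgroup with Lie algebra $\gf$. If $G$ fixes $\infty$, then $G\subset\Sim_3$. Since $N_3$ is transitive on the level sets of $u_3$ and $\xi u_3=2u_3$, we are in case (c). Otherwise $G$ contains the unipotent radicals of the stabilizers of two distinct points of the sphere. These generate ${\rm PU}(d,1)$, and we are in case (d).
\end{proof}

The next proof uses the classical division of primitive Lie algebras into affine and semisimple ones.

\begin{lemma}\label{lem:totallyreal}
If $E$ is totally real, then near $p$ the pair $(X,\gf)$ is isomorphic to a pair $(Y,\Lie(G))$ of type {\rm(a)} or {\rm(b)}.
\end{lemma}

\begin{proof}
Choose coordinates with $p=0$ and $E=\Rb^d$. The fields in $\gf$ have real Taylor coefficients, so near $0$ the set $Z$ is invariant under complex conjugation. By~\eqref{eq:support} the Hessian of $\rho$ at $0$ is non-positive on $\Rb^d$, and hence positive definite on $i\Rb^d$. Thus $\rho(iy)+\rho(-iy)>0$ for small non-zero $y\in\Rb^d$, and so $iy\notin Z$. Every point near $0$ can be moved into $i\Rb^d$ by a short flow of $\gf$. Therefore
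\begin{equation}\label{eq:Z=E}
Z=E\quad\text{near } p.
\end{equation}

The subalgebra $\gf_p$ contains no non-zero ideal of $\gf$, because such an ideal would vanish on $E$. We claim that $\gf_p$ is a maximal subalgebra. An intermediate subalgebra would give a real analytic local submersion $\Phi:E\to\Rb^n$, with $0<n<d$, under which the fields of $\gf$ project to real analytic fields on $\Rb^n$. Extend $\Phi$ holomorphically. Then $\Phi^{-1}(\Rb^n)$ is an invariant submanifold of dimension $2d-n$, which lies strictly between $d$ and $2d$. This contradicts~\eqref{eq:Z=E}.

Suppose $\gf$ has a non-zero abelian ideal $\af$. By maximality $\gf=\af+\gf_p$. Then $\af\cap\gf_p$ is an ideal of $\gf$, so it is zero. Hence we can choose the coordinates so that $\af$ consists of the real constant fields. Since $\gf_p$ normalizes $\af$, it consists of real linear fields. By~\eqref{eq:Z=E}, $\gf_p\cdot y=\Rb^d$ for every non-zero $y\in\Rb^d$. This is case (a).

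Otherwise $\gf$ is semisimple. Then either $\gf_p$ is parabolic or the Killing form of $\gf$ is non-degenerate on $\gf_p$. Indeed, $\gf_p$ has the same derived algebra as its algebraic hull, so by maximality it is algebraic. If its unipotent radical is non-trivial, it lies in a proper parabolic subalgebra by the Borel--Tits theorem~\cite{BT}. If not, it is a reductive algebraic subalgebra, and the Killing form is non-degenerate on it.

In the non-degenerate case $E$ carries an invariant real analytic pseudo-Riemannian metric $\langle\cdot,\cdot\rangle$. For a small vector $v\in TE$, continue the geodesic $c_v(t)$ holomorphically to $t=i$. The map $v\mapsto c_v(i)$ is an equivariant local diffeomorphism $TE\to X$. So $\langle v,v\rangle$ defines a non-constant $\gf$-invariant function near $p$, which is impossible as $Z$ is nowhere dense.

Thus $\gf_p$ is parabolic, and $E$ is locally equivalent to a real flag manifold $G/P$. Complexifying this equivalence identifies $(X,\gf)$ near $p$ with $Y=G_{\Cb}/P_{\Cb}$ near its base point. By~\eqref{eq:Z=E} and homogeneity, $Z_Y$ coincides with $G/P$ in a neighborhood of $G/P$. By Wolf~\cite{Wo}, $G$ has a unique closed orbit in $Y$, and it lies in the closure of every orbit. Hence $Z_Y=G/P$, and this is case (b).
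\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:models}]
The lemmas provide $Y$, $G$ and a germ of $F$. In all four cases $\Lie(G)+J\Lie(G)$ is a transitive Lie algebra of complete fields on $Y$. The set $\pi^{-1}(Z_0)$ is discrete, so its complement in $\wt X$ is simply connected. By Lemma~\ref{lem:continuation} applied to $\gf+J\gf$, the germ extends to a local biholomorphism
$$
F:\wt X\setminus\pi^{-1}(Z_0)\to Y,
$$
and $F^*\Lie(G)=\gf$ by the identity theorem.

If $Y=\Cb^d$, then $F$ extends to $\wt X$ by Hartogs' theorem. The extension is a local biholomorphism because its Jacobian cannot have isolated zeros.

In cases (b) and (d) we show that $Z_0=\emptyset$. The complex semisimple Lie algebra $\gf+J\gf$ vanishes at any point $q\in\pi^{-1}(Z_0)$, so it is linear in suitable holomorphic coordinates at $q$~\cite{GS}. A compact real form is then tangent to a family of spheres about $q$. But a compact real form is transitive on $Y$, and hence on a punctured neighborhood of $q$. This is a contradiction.
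\end{proof}

Since $\pi^{-1}(Z)=F^{-1}(Z_Y)$, cases (a) and (b) give part (2) of Theorem~\ref{thm:fields}. In cases (c) and (d), $Z$ is a compact spherical hypersurface. A component of $\wt X\setminus\pi^{-1}(Z)$ is strongly pseudoconvex along its boundary if $F$ maps it into the ball, and strongly pseudoconcave if $F$ maps it into the exterior. Deck transformations respect this distinction, so $X\setminus Z$ is the disjoint union of a pseudoconvex part $\Omega$ and a pseudoconcave part $\Omega'$. No component of $\Omega'$ is relatively compact, as one sees by maximizing $\rho$ on its closure. Hence every component of $\Omega'$ meets $U$. It follows that
\begin{equation}\label{eq:side}
\Omega'\text{ is connected},\qquad U\subset\Omega',\qquad\Omega\subset K.
\end{equation}
This gives part (3) and completes the proof of Theorem~\ref{thm:fields}.

\section{Proof of Theorem~\ref{thm:main}}

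Let $\gf$ be the local system of holomorphic Killing fields of $g_0$, extended to $X$ by Theorem~\ref{thm:fields}, and let $Z$ be its degeneracy locus.

\begin{lemma}\label{lem:finite}
If $Z$ is finite, then $g_0$ extends to a locally homogeneous Hermitian metric $g$ on $X\setminus Z$, whose local system of holomorphic Killing fields is $\gf$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:continuation}, a germ of $\pi^*g_0$ extends to an invariant real analytic metric on the simply connected manifold $\wt X\setminus\pi^{-1}(Z)$. This metric equals $\pi^*g_0$ on the connected set $\pi^{-1}(U)$. So it is invariant under deck transformations, and descends to $X\setminus Z$. Its Killing system agrees with $\gf$ on $U$, and hence everywhere.
\end{proof}

In particular, (1) holds if $Z=\emptyset$. We show that (2) holds if $Z\neq\emptyset$, starting with isolated points.

\begin{lemma}\label{lem:point}
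If $Z$ is finite and $p\in Z$, then in suitable coordinates centered at $p$ we have $\gf=\lf\oplus\Rb\xi$. Here $\lf\subset\mathfrak u(d)$ is transitive on the unit sphere, and $\xi(z)=\mu z$ with $\Rea\mu\neq0$.
\end{lemma}

\begin{proof}
Take coordinates centered at $p$, defined near $\overline{\Bb(0,2)}$, whose domain contains no other point of $Z$. Let $W=\Bb(0,2)\setminus\{0\}$, with the metric $g$ from Lemma~\ref{lem:finite}. All fields in $\gf$ vanish at $0$.

\emph{Step 1: no path of finite length in $W$ accumulates at $0$.} Suppose $c:[0,T)\to W$ is such a path, with unit speed. Fix a compact metric ball in $W$. After discarding an initial segment of $c$, we may assume $T$ is less than its radius. A local holomorphic isometry $\varphi$ sending $c(0)$ to its center continues along $c$ by Section~\ref{sec:lochom}. It induces an automorphism $\varphi_*$ of $\gf$, which does not change along the continuation. The unit speed path $\varphi\circ c$ stays in a compact subset of $W$, so its velocity at time $t$ is the value of some $\eta_t\in\gf$, with $\eta_t$ bounded. Hence $c'(t)$ is the value at $c(t)$ of the bounded family $\varphi_*^{-1}\eta_t$. In the Euclidean norm this gives $\norm{c'(t)}\leq C\norm{c(t)}$. By Gr\"onwall's inequality, $c$ stays away from $0$.

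It follows from the Hopf--Rinow theorem that $\{0<\norm z<1/2\}$ contains compact metric balls of arbitrarily large radius.

\emph{Step 2: a contraction.} Write the unit sphere $\Sb\subset W$ as a union of two closed hemispheres, and fix $x_0$ in their connected intersection. Each hemisphere is diffeomorphic to a closed ball, so there is $R$ such that both can be contracted to $x_0$ along paths of length less than $R$. Take a compact metric ball of radius $R$ in $\{0<\norm z<1/2\}$ and a local holomorphic isometry sending $x_0$ to its center. This germ continues over both hemispheres, and the two continuations agree on their intersection. We obtain a holomorphic local isometry $f$ from a neighborhood of $\Sb$ into $\Bb(0,1/2)\setminus\{0\}$.

By Hartogs' theorem and the maximum principle, $f$ extends to a map $\Bb(0,1)\to\Bb(0,1/2)$. Its Jacobian has no zeros near $\Sb$, hence none at all. By the identity theorem $f^*\gf=\gf$. As $0$ is the only common zero of $\gf$, we get $f^{-1}(0)=\{0\}$. By analyticity $f$ is a local isometry away from $0$, and by the Schwarz lemma $\norm{f(z)}\leq\norm z/2$.

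\emph{Step 3: linearization.} By the Poincar\'e--Dulac theorem (see~\cite[Appendix]{RR}), after a change of coordinates near $0$ the germ $f$ is an automorphism of $\Cb^d$ whose iterates converge to $0$. Pulling back by these iterates extends $\gf$ to $\Cb^d$ and $g$ to $\Cb^d\setminus\{0\}$. The extended metric descends to a compact Hopf manifold, so it is complete. Therefore $\gf$ is the Lie algebra of the identity component $G$ of its holomorphic isometry group. The group $G$ acts on $\Cb^d$ fixing $0$, and $\Cb^d\setminus\{0\}=G/H$ with $H$ compact.

Let $L\supset H$ be a maximal compact subgroup of $G$. The closed manifold $L/H$ is homotopy equivalent to $G/H$, and hence to $\Sb^{2d-1}$. So $\dim L/H=2d-1$ and $\dim G=\dim L+1$. As $L$ is compact and connected, $\gf=\lf\oplus\Rb\xi$ with $\lf=\Lie(L)$ and $\xi$ invariant under $L$.

By Cartan's linearization theorem, we can choose coordinates near $0$ in which $L\subset{\rm U}(d)$. Since $\gf$ is transitive away from $0$, the orbits of $L$ have dimension $2d-1$, so they are the spheres. Thus $\sum_n\xi_n(z)\bar z_n$ depends only on $\norm z$. Invariance under $z\mapsto e^{it}z$ forces $\xi$ to be linear, and then $\xi(z)=\mu z$. Transitivity gives $\Rea\mu\neq0$.
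\end{proof}

\begin{lemma}\label{lem:develop}
If $Z\neq\emptyset$, then for some $j$ there are a connected group $G$ with $N_j\subset G\subset\Sim_j$, transitive on $M_j$, and a local biholomorphism $F:\wt X\to\Cb^d$ such that
$$
\gf=F^*\Lie(G),\qquad \pi^{-1}(Z)=F^{-1}(\partial M_j),\qquad F(\pi^{-1}(U))\subset M_j.
$$
\end{lemma}

\begin{proof}
If $Z$ is finite, Lemmas~\ref{lem:point} and~\ref{lem:continuation} give a local biholomorphism $\wt X\setminus\pi^{-1}(Z)\to M_1$ intertwining the Lie algebras. By Hartogs' theorem it extends to a local biholomorphism $\wt X\to\Cb^d$, and the lemma holds with $j=1$.

Suppose $Z$ is infinite, and apply Proposition~\ref{prop:models}. Then $F(\pi^{-1}(U))$ lies in an open $G$-orbit $D$. In cases (a) and (b), $D=Y\setminus Z_Y$. In cases (c) and (d), $D$ is the exterior of the ball, by~\eqref{eq:side}. Transporting $g_0$ by $F$ and by $G$, we see that near every point of $D$ the fields in $\Lie(G)$ are Killing fields of some metric. By Observation~\ref{obs:real}:
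\begin{itemize}
\item[$(*)$] no non-zero element of $\Lie(G)$ has a zero in $D$ where its derivative has only real eigenvalues.
\end{itemize}
At a point $x\in D$ we have $T_xY=\Lie(G)/\Lie(G)_x$. So $(*)$ shows that a non-zero element $a$ with $\ad a$ diagonalizable over $\Rb$ has no zeros in $D$.

In case (c) the lemma holds with $j=3$. Case (d) cannot occur, because the isotropy algebra $\mathfrak u(d-1,1)$ of a point of $D$ contains such an element $a$.

Case (b) cannot occur either. Let $\af\subset\Lie(P)$ be a maximal $\Rb$-split abelian subalgebra of $\Lie(G)$. The zero set of any non-zero $a\in\af$ is complex analytic and lies in the totally real manifold $G/P$, so it is finite. If $\dim\af\geq2$, choose a restricted root vector $\eta\notin\Lie(P)$ and a non-zero $a\in\af$ commuting with $\eta$. Then $a$ vanishes along the complex orbit of $\eta$ through the base point, a contradiction. If $\dim\af=1$, then $G/P$ is the sphere at infinity of a rank one symmetric space, on which a non-zero $a\in\af$ has exactly two zeros, both non-degenerate. By the Poincar\'e--Hopf theorem $\chi(Y)=2$. But a flag manifold has only even cohomology and is K\"ahler, so $\chi(Y)\geq d+1\geq3$.

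In case (a), $\lf=\Lie(L)$ acts irreducibly on $\Rb^d$. So $\lf$ is reductive, and its center lies in a copy of $\Rb$ or $\Cb$ in the commutant. A nilpotent matrix in $\lf$ kills some non-zero $y\in\Rb^d$, so as a vector field it vanishes at $iy\in D$. By $(*)$ it is zero. Hence $[\lf,\lf]$ is compact. After a real linear change of coordinates, $\lf\subset\Rb\id\oplus\,\mathfrak{so}(d)$, and the lemma holds with $j=2$.
\end{proof}

\begin{lemma}\label{lem:holonomy}
There is a homomorphism $\theta:\pi_1(X)\to\Sim_j$ with $F\circ\gamma=\theta(\gamma)\circ F$ for all $\gamma\in\pi_1(X)$.
\end{lemma}

\begin{proof}
Near a point of $\pi^{-1}(Z)$ we can write $F\circ\gamma=A\circ F$. Here $A$ is a germ of a biholomorphism at a point of $\partial M_j$, which preserves $\partial M_j$ and normalizes $\Lie(G)$. It suffices to show that $A\in\Sim_j$. Then the equation holds on $\wt X$ by the identity theorem, and $\theta(\gamma):=A$ is a homomorphism because $F$ is open.

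If $j=1$, the center of $\Lie(G)$ is non-zero and, by Schur's lemma, consists of fields $z\mapsto\mu z$. So $A$ preserves the Euler field, and hence is linear. If $j=2$, then $A$ normalizes the nilradical of $\Lie(G)$, which is the algebra of real translations, and hence $A$ is real affine. In both cases the linear part of $A$ normalizes the algebra of linear fields in $\Lie(G)$ whose trace has zero real part. The orbits of this algebra are the round spheres in $\Cb^d$, respectively $\Rb^d$. So $A\in\Sim_j$.

If $j=3$, then $A\in{\rm PU}(d,1)$ by the Poincar\'e--Alexander theorem~\cite{Al}. It fixes $\infty$, the only fixed point of $G$ on the sphere, so $A\in\Sim_3$.
\end{proof}

Now push a germ of $\pi^*g_0$ forward by $F$. It extends to a $G$-invariant metric $h$ on $M_j$. When $M_j$ is simply connected this follows from Lemma~\ref{lem:continuation}. The only other case is $j=d=2$, where $G=\Rb^2\rtimes(\Rb_{>0}\times{\rm SO}(2))$ acts simply transitively. Thus $h$ is a model metric. By analyticity $F^*h=\pi^*g_0$ on the connected set $\pi^{-1}(U)$, and consequently each $\theta(\gamma)$ preserves $h$. The set $S$ contains $Z$ and is disjoint from $U$. So (2) holds.

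It remains to see that (2) excludes (1). In case (2) the set $X\setminus S$ is connected: for $j=1,2$ because $S$ has codimension at least two, and for $j=3$ by the argument for~\eqref{eq:side}. A locally homogeneous extension of $g_0$ to $X$ would be real analytic, so on $X\setminus S$ it would be the metric induced by $F^*h$. But $h$ is bi-Lipschitz to $\omega_j$ by homogeneity, and so it is unbounded near every point of $\partial M_j$. This completes the proof.

\section{Proofs of the corollaries}

\subsection{Proof of Corollary~\ref{cor:kahler}}

By Theorem~\ref{thm:main} and homogeneity, it suffices to show that no model metric is balanced. Let $\omega$ be the fundamental form of a model metric on $M_j$, let $u=u_j$, and suppose that $T:=\omega^{d-1}$ is closed. Fix a cocompact lattice $\Lambda\subset N_j$. Then $u:\Lambda\backslash M_j\to(0,\infty)$ is a proper submersion. Define
$$
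I(t):=\int_{\{u=t\}}{\rm d}^cu\wedge T,
$$
where the level set in $\Lambda\backslash M_j$ is oriented as the boundary of $\{u<t\}$.

Let $dV$ be the Euclidean volume form. Put $n=d$ if $j=1,2$ and $n=d+1$ if $j=3$. The positive volume forms $u^{-2}\,{\rm d}u\wedge{\rm d}^cu\wedge T$ and $u^{-n}dV$ are invariant under the same transitive group, so one is a constant multiple of the other. For $j=1,2,3$, the push-forward of $dV$ by $u$ is a multiple of $t^{d-1}dt$, $t^{d/2-1}dt$ and $dt$ respectively. Hence for some $c>0$,
$$
I(t)=ct\quad(j=1),\qquad I(t)=ct^{1-d/2}\quad(j=2),\qquad I(t)=ct^{1-d}\quad(j=3).
$$
The function $u$ is plurisubharmonic with non-zero Levi form, so ${\rm dd}^cu\wedge T>0$. By Stokes' theorem $I$ is strictly increasing. This rules out $j=2$ and $j=3$. If $j=1$, the same argument applied to $\log u$ shows that $I(t)/t$ is strictly increasing, which is again a contradiction. \qed

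\begin{remark}\label{rem:finsler}
Ge and Zhou~\cite{GeZ} show that a strongly pseudoconvex locally symmetric complex Finsler metric is parallel for an associated Hermitian locally symmetric metric. Given such a Finsler metric on $U$, extend the associated metric to $X$ by Corollary~\ref{cor:kahler}. By analyticity the holonomy group of $\wt X$ equals the local holonomy group, so the Finsler norm extends to $\wt X$ by parallel transport. It descends to $X$ because $\pi^{-1}(U)$ is connected. Thus these Finsler metrics also extend without any completeness assumption.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:complete}}

In case (1) of Theorem~\ref{thm:main} the extension is complete by definition of completeness at infinity. Suppose we are in case (2). The metric $h$ is complete, and on bounded sets it dominates a multiple of the Euclidean metric. So no path of finite length in $X\setminus S$ accumulates at $S$. As $g_0$ is complete at infinity, $X\setminus S$ is complete. Hence the local isometry $F:F^{-1}(M_j)\to M_j$ is a covering, and the projection $\wt{M_j}\to M_j$ lifts to a holomorphic map $\wt{M_j}\to\wt X$.

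Every holomorphic function on $M_j$ extends to $\Cb^d$. For $j=1$ this is Hartogs' theorem, and for $j=2$ it is Bochner's tube theorem. For $j=3$ one uses the Cauchy integral in $z_1$ over large circles. So by Theorem~\ref{thm:kerner} the lift factors through a holomorphic map $s:\Cb^d\to\wt X$, and $F\circ s=\id$. Then $s\circ F=\id$ on the open set $s(\Cb^d)$, and hence everywhere. Thus $X=\Gamma\backslash\Cb^d$, where $\Gamma\subset\Sim_j$ acts freely and properly discontinuously.

If $A\in\Sim_j$ and $\lambda(A)\neq1$, then $1$ is not an eigenvalue of the linear part of $A$, so $A$ has a fixed point. Therefore $\lambda=1$ on $\Gamma$, and $u_j$ descends to $X$. If $j=3$, then $u_3$ is unbounded on the compact set $S$, which is impossible. If $j=1$, then $\Gamma$ fixes $0$, so it is trivial. If $j=2$, then $\Gamma$ acts by isometries on $\Rb^d$ with compact quotient $S$. \qed

\subsection{Proof of Corollary~\ref{cor:cover}}

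The manifold has one end~\cite[Theorem 2.1]{GZ}, so we may enlarge the compact set until its complement is connected. Corollary~\ref{cor:kahler} then gives a complete locally homogeneous K\"ahler metric, and the universal cover is a homogeneous K\"ahler manifold. By Dorfmeister and Nakajima~\cite{DN}, a simply connected homogeneous K\"ahler manifold is biholomorphic to the product of a bounded homogeneous domain, some $\Cb^k$, and a flag manifold. The last factor is a point because the universal cover is Stein. \qed

\end{document}
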